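\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\alg}{\operatorname{Alg}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\enorm}[1]{\|#1\|_{\mathrm{ess}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Stable ideals of a continuous nest algebra]
{A Direct Approach to the Stable Ideals of a Continuous Nest Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orr proved that every non-zero closed, automorphism invariant ideal of a
continuous nest algebra is the kernel of a limit of essential norms of diagonal
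compressions, and that the ideal determines the net of compressions up to
cofinality. We give short proofs of both theorems. They do not use the earlier
classification by diagonal seminorm functions, and they need no separate
argument for ideals of compact character. The descriptions of quotient norms
and of sums follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

A closed two-sided ideal is \emph{stable} if no automorphism of the algebra
moves it. Many familiar ideals of a continuous nest algebra $\alg\N$ have this
property, among them the compact operators in the algebra, the Jacobson radical
\cite{Ringrose1} and the strong radical \cite{OrrMax}. Orr classified the stable
ideals in \cite{OrrI}, and in \cite{OrrII} he put the classification in a
uniform shape. He showed that every non-zero stable ideal has the form
\[
  \Bigl\{X\in\alg\N : \lim_{P\in\Omega}\,\sup_{E\in P}\enorm{EXE}=0\Bigr\}
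\]
for an invariant net $\Omega$ of families of intervals of $\N$, and that
inclusion of two such ideals is equivalent to cofinality of their nets. Our
purpose is to give simpler proofs of these two theorems.

In \cite{OrrII} the first theorem is deduced from the classification in
\cite{OrrI}. That classification lists eleven ideals of compact character,
describes the others by diagonal seminorm functions, and depends in turn on the
memoir \cite{OrrMem}. The second theorem is reached through more than a dozen
lemmas on families of intervals and their inner and outer covers. We know of no
other proofs, and we assume no result from these three papers.

We prove the first theorem in Section~\ref{sec:char}, as
Theorem~\ref{thm:main}. An operator with small compressions is approximated by
a sum of rank one operators, each attached to an interval. Such a sum factors
through a member $T$ of the ideal if $T$ is essentially large on those
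intervals, and finitely many reparameterizations of the nest reduce the problem
to that case. In Section~\ref{sec:cofinal} we obtain the second theorem from a
single test operator and the elementary Lemma~\ref{lem:three}, independently of
Section~\ref{sec:char}. Sections~\ref{sec:quot} and~\ref{sec:sums} recover
Orr's results on quotient norms and sums.

Several ideas are borrowed. The families $P_\T$ below, and test operators made
of orthogonal finite rank pieces, are adapted from \cite{OrrII}. The use of
similarities to produce factorizations goes back to
\cite{Larson,LarsonPitts,OrrMem}; see also \cite{DOP}. In particular,
Lemmas~\ref{lem:approx} and~\ref{lem:adm} are in the spirit of the
Interpolation Theorem of \cite{OrrMem}. Lemma~\ref{lem:dini} is a form of an
argument from \cite{ABJS} which also appears in \cite{OrrII}.
Lemma~\ref{lem:shuffle} is Orr's shuffling theorem \cite{OrrShuffle}, for which
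we include a proof but claim no novelty.

Three general results are quoted, and they are needed only for the first
theorem and its consequences. One is Davidson's Similarity Theorem
\cite{DavidsonSim}.

\begin{thm}\label{thm:sim}
An order isomorphism between nests on separable Hilbert spaces which preserves
the ranks of intervals is implemented by an invertible operator. This operator
may be chosen to differ from a unitary by a compact operator of arbitrarily
small norm.
\end{thm}

The next is Arveson's Distance Formula \cite{Arveson}. The form below results
from applying the usual one to the chain $M_s\oplus M'_s$ and the operator
$\left(\begin{smallmatrix}0&Z\\0&0\end{smallmatrix}\right)$.

\begin{thm}\label{thm:arv}
Let $(M_s)$ and $(M'_s)$ be increasing families of projections on Hilbert
spaces $\H$ and $\H'$, and let $Z:\H'\to\H$ be bounded. If
$\norm{M_s^\perp ZM'_s}\le c$ for all $s$, then there is an operator $Z'$ with
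$\norm{Z-Z'}\le c$ and $M_s^\perp Z'M'_s=0$ for all $s$.
\end{thm}

The last is the well-quasi-ordering theorem of Landraitis \cite{Landraitis};
another proof is given in \cite{CCM}. By an \emph{epimorphism} of linear orders
we mean a non-decreasing surjection.

\begin{thm}\label{thm:wqo}
For any sequence $L_1,L_2,\ldots$ of non-empty countable linear orders there
are $m<n$ and an epimorphism $L_n\to L_m$.
\end{thm}

\section{Preliminaries}

Fix a continuous nest $\N=\{N_t:0\le t\le1\}$ on a separable Hilbert space
$\H$, with $t\mapsto N_t$ strictly increasing and strongly continuous. Our
general reference is \cite{DavidsonBook}. The order automorphisms of $\N$ are
identified with the group $G$ of increasing homeomorphisms of $[0,1]$.

An \emph{interval} is a set $J=(s,t)$ with $0\le s<t\le1$. It represents the
infinite rank projection $E_J=N_t-N_s$. (We omit the zero projection and allow
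a family of intervals to be empty.) A \emph{segment} is a set $[s,t]$ with
$0\le s\le t\le1$. For $X\in\alg\N$ we have $E_JXE_J=N_s^\perp XN_t$, and for a
family $P$ of intervals we write
\[
  |X|_J:=\enorm{E_JXE_J},\qquad \norm{X}_P:=\sup_{J\in P}|X|_J,
\]
with $\sup\emptyset=0$. Note that $|X|_J$ increases with $J$.

\begin{defn}
A family $P$ \emph{refines} a family $Q$ if each member of $P$ lies in a member
of $Q$. A \emph{net} is a non-empty set $\Omega$ of families, directed by
refinement. It is \emph{stable} if $\theta(P)\in\Omega$ for all $P\in\Omega$
and $\theta\in G$. Its \emph{kernel} is the set of $X\in\alg\N$ for which
\[
  \lim_{P\in\Omega}\norm{X}_P=\inf_{P\in\Omega}\norm{X}_P
\]
is zero. A net $\Omega_1$ is \emph{cofinal in} $\Omega_2$ if each member of
$\Omega_2$ is refined by a member of $\Omega_1$.
\end{defn}

For $\theta\in G$, Theorem~\ref{thm:sim} gives an invertible $S=S_\theta$,
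unitary modulo the compact operators, with $SN_t\H=N_{\theta(t)}\H$ for all
$t$. Conjugation by $S$ is an automorphism of $\alg\N$. From the identity
\[
  N_{\theta(s)}^\perp SXS^{-1}N_{\theta(t)}
  =N_{\theta(s)}^\perp S\,(N_s^\perp XN_t)\,S^{-1}N_{\theta(t)}
\]
and its counterpart for $S^{-1}$ we get
\begin{equation}\label{eq:conj}
  |S_\theta XS_\theta^{-1}|_{\theta(J)}=|X|_J .
\end{equation}

\begin{rem}
Compression to an interval is multiplicative on $\alg\N$, so the kernel of a
net is a closed ideal. It is non-zero, since it contains the compact operators
of $\alg\N$. Every automorphism of $\alg\N$ is spatial \cite{Ringrose2}, so the
identity above also shows that the kernel of a stable net is a stable ideal.
\end{rem}

\begin{defn}
Given a family $P$, call an interval or segment \emph{large} if no member of
$P$ contains it. The \emph{components} of $P$ are the connected components of
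$\bigcup P$.
\end{defn}

The points outside the components are exactly the large one-point segments.
Increasing homeomorphisms of the components, extended by the identity, always
combine to give an element of $G$.

\begin{lem}\label{lem:three}
For any family $P$ there are $\theta_1,\theta_2,\theta_3\in G$ with the
following property. If a large segment lies in a component, then its interior
contains $\theta_j(C)$ for some $j$ and some large segment $C$.
\end{lem}

\begin{proof}
It is enough to work in one component $(a,b)$. By local compactness there are
points $c_k$ ($k\in\mathbb Z$), increasing from $a$ to $b$, such that each
$[c_{k-1},c_{k+1}]$ lies in a member of $P$. Every large segment in $(a,b)$
then contains at least one of the cells $(c_k,c_{k+1})$, and it contains only
finitely many.

Go through the cells one at a time, discarding a cell if every large segment in
$(a,b)$ would still contain a remaining cell. By the finiteness just noted,
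every such segment contains a cell that is never discarded. Number these
survivors consecutively from left to right as $V_k$. Since $V_k$ was not
discarded, it lies in a large segment $C_k\subseteq(a,b)$ containing no other
survivor. Hence
\[
  C_k\subseteq U_k:=(\inf V_{k-1},\ \sup V_{k+1}),
\]
where $a$ or $b$ is used if a neighbour is missing. The intervals $U_k$ with
$k\equiv j\pmod 3$ are disjoint. On each of them let $\theta_j$ be an
increasing homeomorphism which compresses $C_k$ into $V_k$, and let $\theta_j$
be the identity elsewhere.
\end{proof}

\section{Characterization of Stable Ideals}\label{sec:char}

Write $yz^*$ for the operator $h\mapsto\ip{h}{z}y$. A countable family of
vectors $(y_n)$ is \emph{Bessel} if $\delta_n\mapsto y_n$ defines a bounded
operator from $\ell^2$ to $\H$. If $(y_n)$ and $(z_n)$ are Bessel then
$\sum y_nz_n^*$ converges strongly, in any order.

\begin{defn}
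A countable indexed family of intervals $J_n=(s_n,t_n)$, with repetitions
allowed, \emph{supports} $Y$ if $Y=\sum y_nz_n^*$ for Bessel families with
$y_n\in N_{s_n}\H$ and $z_n\in N_{t_n}^\perp\H$.
\end{defn}

Such a $Y$ belongs to $\alg\N$, since $yz^*$ does whenever $y\in N_t\H$ and
$z\in N_t^\perp\H$ for some $t$. Our first aim is to approximate a given
operator by these sums.

\begin{lem}\label{lem:dini}
If $Z$ is a bounded operator and the projections $R_n$ decrease strongly to
$R$, then
\[
  \lim_n\norm{ZR_n}\le\mu:=\max\{\norm{ZR},\enorm{ZR_1}\}.
\]
\end{lem}

\begin{proof}
Choose $x_n=R_nx_n$ with $\norm{x_n}\le1$ and
$\lim\norm{Zx_n}=\lim\norm{ZR_n}$. Along a subsequence, $x_n=x+e_n$ with
$e_n\to0$ weakly. Then $x=Rx$ and $e_n=R_1e_n$, so
\begin{align*}
  \norm{Zx_n}^2&=\norm{Zx}^2+\norm{Ze_n}^2+o(1)\\
  &\le\mu^2(\norm{x}^2+\norm{e_n}^2)+o(1)=\mu^2\norm{x_n}^2+o(1).\qedhere
\end{align*}
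\end{proof}

\begin{lem}\label{lem:approx}
Let $P_0$ be a countable family of intervals, and let $X\in\alg\N$ satisfy
$\norm{X}_{P_0}<c$. Then there is a $Y$ with $\norm{X-Y}<c$, supported by a
family $(J_n)$ such that each member of $P_0$ contains $J_n$ for only finitely
many $n$.
\end{lem}

\begin{proof}
Choose $\kappa>1$ and $c'$ with $\kappa\norm{X}_{P_0}<c'$ and $\kappa c'<c$.
Let $D=\mathbb Q\cap(0,1)$, and let $\Pi(\Gamma)$ be the projection of
$\ell^2(D)$ onto the coordinates in a set $\Gamma$. The projections $\Pi[0,t)$
and $\Pi[0,t]$ form the Cantor nest. Sending them to $\Pi[0,t)\oplus N_t$ and
$\Pi[0,t]\oplus N_t$ is a rank preserving order isomorphism onto a nest on
$\ell^2(D)\oplus\H$. Implement it by $S$ with $\norm{S},\norm{S^{-1}}\le\kappa$.
Let $A:\ell^2(D)\to\H$ be the second coordinate of $S$, and let $B=S^{-1}|_\H$.
Then
\[
  AB=I,\qquad N_t^\perp A\,\Pi[0,t]=0,\qquad \Pi[t,1]\,BN_t=0 .
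\]
Put $Z=XA$ and list $P_0$ as $(u_k,v_k)$, $k\ge1$. We have
$N_s^\perp Z\Pi[0,s]=0$ for all $s$, and
\begin{equation}\label{eq:ess}
  \enorm{N_{u_k}^\perp Z\Pi[0,v_k)}
  =\enorm{(N_{u_k}^\perp XN_{v_k})A\Pi[0,v_k)}<c' .
\end{equation}

We shall choose cofinite subsets $D_k$ of $D\cap(u_k,v_k)$ so that
\begin{equation}\label{eq:ind}
  \norm{N_s^\perp Z\Pi(\Gamma_k(s))}<c'\quad\text{for all }s,
  \qquad\text{where }\Gamma_k(s):=\bigcup_{j\le k,\ u_j\le s}D_j .
\end{equation}
Suppose $D_1,\dots,D_{k-1}$ have been chosen. Nothing changes at stage $k$ for
$s<u_k$. Replacing $s$ by the largest $u_j\le s$ with $j\le k$, we need only
consider the finitely many values $s=u_j\ge u_k$. For such an $s$, the set
$\Gamma_{k-1}(s)\cup(u_k,v_k)$ lies in $[0,v_i)$ for some $i$ with $u_i\le s$.
So by \eqref{eq:ess} the restriction of $N_s^\perp Z$ to these coordinates has
essential norm less than $c'$. Its restriction to $\Gamma_{k-1}(s)$ has norm
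less than $c'$. By Lemma~\ref{lem:dini}, \eqref{eq:ind} holds once $D_k$ omits
a sufficiently large finite set. This completes the induction.

For $q\in D$ let $\phi(q)=\inf\bigl(\{q\}\cup\{u_k:q\in D_k\}\bigr)$. If
$\phi(q)<s$, then either $q<s$ or $q\in\Gamma_k(s)$ for all large $k$. Thus
$\norm{N_s^\perp Z\Pi\{\phi<s\}}\le c'$ for all $s$. Theorem~\ref{thm:arv}
gives $Z'$ with $\norm{Z-Z'}\le c'$ and $N_s^\perp Z'\Pi\{\phi<s\}=0$ for all
$s$. The Bessel families $y_q=Z'\delta_q$ and $z_q=B^*\delta_q$ satisfy
$y_q\in N_{\phi(q)}\H$ and $z_q\in N_q^\perp\H$, and
\[
  \Bigl\|X-\sum y_qz_q^*\Bigr\|=\norm{(Z-Z')B}\le\kappa c'<c .
\]

Drop the terms with $\phi(q)=0$, which vanish. For the others choose
$0<s_q<\phi(q)$ and $q<t_q<1$. By continuity of the nest we can make
$\sum\norm{y_q-N_{s_q}y_q}$ and $\sum\norm{z_q-N_{t_q}^\perp z_q}$ as small as
we please. Then $Y=\sum(N_{s_q}y_q)(N_{t_q}^\perp z_q)^*$ is supported by the
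intervals $(s_q,t_q)$ and satisfies $\norm{X-Y}<c$. Finally, if
$(s_q,t_q)\subseteq(u_k,v_k)$ then $u_k<\phi(q)\le q<v_k$, so $q$ is one of the
finitely many points omitted from $D_k$.
\end{proof}

For the rest of this section $\I$ is a non-zero stable ideal.

\begin{defn}
A countable indexed family of intervals is \emph{admissible} if every operator
it supports belongs to $\I$. For a finite set $\T\subseteq\I$, let
\[
  P_\T:=\{J: |T|_J<1\text{ for all }T\in\T\}.
\]
\end{defn}

Subintervals of members of $P_\T$ belong to $P_\T$. So an interval is large for
$P_\T$ exactly when it is not a member.

\begin{lem}\label{lem:adm}
\leavevmode
\begin{enumerate}
\item Admissibility is preserved by passing to subfamilies, taking finite
unions, enlarging the intervals, and applying an element of $G$.
\item Finite families are admissible.
\item If every $J_n$ is large for $P_\T$, then there is an admissible family
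$(W_n)$ with $\overline{W_n}\subseteq J_n$. In particular $(J_n)$ is
admissible.
\end{enumerate}
\end{lem}

\begin{proof}
The first three claims of (1) are immediate. For the fourth, if
$(\theta(J_n))$ supports $Y=\sum y_nz_n^*$, then $(J_n)$ supports
$S_\theta^{-1}YS_\theta=\sum(S_\theta^{-1}y_n)(S_\theta^*z_n)^*$.

For the other parts, suppose $T\in\I$ and that $(\xi_n)$ and $(\eta_n)$ are
orthonormal families with $\xi_n,\eta_n\in E_{W_n}\H$. Suppose also that
$\ip{T\eta_n}{\xi_m}=\lambda_n\delta_{mn}$ with $\inf|\lambda_n|>0$. Then any
operator supported by $(W_n)$ factors as
\[
  \sum y_nz_n^*
  =\Bigl(\sum\lambda_n^{-1}y_n\xi_n^*\Bigr)\,T\,\Bigl(\sum\eta_nz_n^*\Bigr).
\]
Both outer factors lie in $\alg\N$, so $(W_n)$ is admissible.

A non-zero $T\in\I$ has non-zero compression to some interval $W$ with
$\overline W\subseteq(0,1)$. Hence $W$ alone is admissible. Every interval
contains $\theta(W)$ for some $\theta\in G$, and (2) follows from (1).

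In (3), after splitting the family into finitely many parts, we may assume
$|T|_{J_n}\ge1$ for a single $T\in\T$. We choose the vectors inductively. Let
$M$ consist of the vectors in $E_{J_n}\H$ orthogonal to $\xi_m$, $\eta_m$,
$T^*\xi_m$ and $T\eta_m$ for all $m<n$. Since $M$ has finite codimension in
$E_{J_n}\H$, the compression of $T$ to $M$ has norm at least $1$. For the same
reason, the dense subspace $\bigcup\{E_W\H:\overline W\subseteq J_n\}$ of
$E_{J_n}\H$ meets $M$ in a dense subspace of $M$. So there are an interval
$W_n$ with $\overline{W_n}\subseteq J_n$ and unit vectors
$\xi_n,\eta_n\in M\cap E_{W_n}\H$ with $|\ip{T\eta_n}{\xi_n}|>1/2$.
\end{proof}

To show that the family in Lemma~\ref{lem:approx} is admissible we need one
fact about linear orders.

\begin{lem}\label{lem:shuffle}
Let $L$ be a countable linear order and $m:L\to\mathbb N$. There is an
epimorphism $f:L\to L$ with $|f^{-1}(x)|\ge m(x)$ for all but finitely many
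$x$.
\end{lem}

\begin{proof}
Call a convex subset of $L$ \emph{good} if it has such an epimorphism onto
itself. Finite convex sets are good, and so are finite ordered sums of good
sets.

We claim that a convex set $M=M_1+M_2+\cdots$ is good if each $M_n$ is good and
has a greatest element. Given an epimorphism $f:A\to M_n$ and $x\in M_n$, the
maps $\min(f,x)$ and $\max(f,x)$ together form an epimorphism $A+A\to M_n$. It
at least doubles the fibre over $x$ and shrinks no fibre. Repeating this, we
find that a sum of finitely many copies of $M_n$, say $k_n$, has an epimorphism
onto $M_n$ in which \emph{all} fibres are large enough.

There is an $n_0\ge1$ such that each $M_n$ with $n>n_0$ is an epimorphic image
of infinitely many $M_k$. Otherwise some subsequence would contradict
Theorem~\ref{thm:wqo}. Map the good set $M_1+\dots+M_{n_0}$ onto itself as in
the definition. For $n=n_0+1,n_0+2,\ldots$ in turn, take $k_n$ summands which
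have $M_n$ as an image and lie beyond all those already used. Map their sum
onto $M_n$ with all fibres large enough. Send each unused summand to the image
of the greatest element of the preceding summand. This proves the claim, and
the claim with the order reversed follows by symmetry.

Write $x\sim y$ if every convex subset of the closed interval between $x$ and
$y$ is good. This is an equivalence relation with convex classes. Every convex
subset of a class is good: cut it along a coinitial and a cofinal sequence
where necessary, and apply the claim and its reverse. It follows that no two
classes are adjacent. Remove the first and last classes, if they exist, and
call what remains $L'$. If $L'$ is non-empty, its classes are ordered like
$\mathbb Q$. Since the lexicographic product $L'\times\mathbb Q$ is also
ordered like $\mathbb Q$, there is an epimorphism $L'\to L'$ with infinite
fibres. Thus $L'$ is good, and so is $L$.
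\end{proof}

\begin{cor}\label{cor:shuffle}
Let $K\subseteq[0,1]$ be a closed set containing $0$ and $1$. Suppose
$F\subseteq[0,1]\setminus K$ has finitely many points in each component of
$[0,1]\setminus K$. Then $F\setminus\theta(K)$ is finite for some
$\theta\in G$.
\end{cor}

\begin{proof}
Replacing $K$ by its boundary in $\mathbb R$, assume it is nowhere dense. Apply
Lemma~\ref{lem:shuffle} to the ordered set $L$ of components of
$[0,1]\setminus K$, with $m(U)=1+|F\cap U|$. Splitting the fibres gives an
epimorphism from $L$ onto the ordered set of components of
$[0,1]\setminus(K\cup F')$, for some cofinite $F'\subseteq F$.

For each fibre of this map, the convex hull of its members is an open interval.
Map it affinely onto the corresponding component. We obtain an increasing
bijection between dense subsets of $[0,1]$, which extends to some
$\theta\in G$. The image of $[0,1]\setminus K$ misses $F'$, so
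$F'\subseteq\theta(K)$.
\end{proof}

\begin{prp}\label{prp:adm}
Let $P=P_\T$, and let $P_0$ be the countable set of members of $P$ each of
whose endpoints is rational or an endpoint of a component. If each member of
$P_0$ contains $J_n=(s_n,t_n)$ for only finitely many $n$, then $(J_n)$ is
admissible.
\end{prp}

\begin{proof}
We remove admissible subfamilies in three steps, using
Lemma~\ref{lem:adm} throughout.

\emph{Step 1.} Take $\theta_1,\theta_2,\theta_3$ from Lemma~\ref{lem:three},
and let $\theta_0$ be the identity. Remove every $J_n$ which contains
$\theta_j(C)$ for some $j$ and some large segment $C$. These form an admissible
family, because $\theta_j^{-1}(J_n)$ is then large. Each remaining $J_n$
contains no large point, and so lies in a component.

In a component $(a,b)$, no subsequence of the remaining intervals can have
$s_n\to s>a$ and $t_n\to t<b$. Indeed, if $[s,t]$ were not large, it would lie
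in a member of $P_0$, and so would infinitely many $J_n$. If it were large,
then $(s,t)$ would contain some $\theta_j(C)$, and so would infinitely many
$J_n$.

Divide the remaining intervals according to whether $s_n-a\le b-t_n$ or not,
where $(a,b)$ is the component containing $J_n$. By symmetry we need only treat
the first kind. Then $s_n\to a$ in each component which holds infinitely many
of them.

\emph{Step 2.} In such a component put $\tau=\liminf t_n$. By the hypothesis on
$P_0$, the interval $(a,b)$ is large, and so is $(a,u)$ whenever $\tau<u\le b$.
Choose a sequence of large intervals $(a,u_k)$ as follows. If $\tau=a$, let
$u_k\downarrow a$. If $a<\tau<b$, let every $u_k$ be one fixed
$u\in(\tau,b)$. If $\tau=b$, let every $u_k$ be $u=b$. Applying
Lemma~\ref{lem:adm}(3) to all these components at once gives an admissible
family of intervals $W_k$ with $\overline{W_k}\subseteq(a,u_k)$. We shall find
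an increasing homeomorphism of $(a,b)$ under which all but finitely many of its
$J_n$ contain the images of distinct $W_k$.

If $\tau=a$, pass to a subsequence so that the $\overline{W_k}$ are disjoint
and decrease to $a$. Since $s_n\to a$, we can choose disjoint non-degenerate
segments, one in each $J_n$, which converge to $a$. List them in decreasing
order, and map $\overline{W_k}$ onto the $k$th, interpolating linearly.

If $\tau>a$, enlarge the $W_k$ so that $\overline{W_k}\subseteq W_{k+1}$ and
their union is $(a,u)$. Number the $J_n$ in this component by $\mathbb N$. For
$n$ beyond some $n_0$, the intervals
\[
  V_n:=\Bigl(\sup_{m\ge n}s_m+\tfrac1n,\ \inf_{m\ge n}t_m-\tfrac1n\Bigr)
  \subseteq J_n
\]
are non-empty, satisfy $\overline{V_n}\subseteq V_{n+1}$, and have union
$(a,\tau)$. Matching endpoints gives a homeomorphism $(a,u)\to(a,\tau)$ which
takes $W_k$ onto $V_{n_0+k}$. It extends to $(a,b)$, because $u=b$ exactly when
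$\tau=b$.

These homeomorphisms combine to give one element of $G$. So we may remove an
admissible family and leave only finitely many $J_n$ in each component.

\emph{Step 3.} Choose a point in each remaining $J_n$, and apply
Corollary~\ref{cor:shuffle} to these points and $K=[0,1]\setminus\bigcup P$.
For all but finitely many $n$, the interval $\theta^{-1}(J_n)$ meets $K$ and is
therefore large. So the remaining family is admissible too.
\end{proof}

\begin{thm}\label{thm:main}
Every non-zero stable ideal $\I$ of $\alg\N$ is the kernel of a stable net.
Specifically, $\Omega_\I:=\{P_\T:\T\subseteq\I\text{ finite}\}$ is a stable
net, and for all $X\in\alg\N$
\[
  \norm{X+\I}=\lim_{P\in\Omega_\I}\,\sup_{J\in P}\enorm{E_JXE_J}.
\]
\end{thm}

\begin{proof}
The set $\Omega_\I$ is directed because $P_{\T\cup\T'}=P_\T\cap P_{\T'}$. It is
stable because $\theta(P_\T)=P_{S_\theta\T S_\theta^{-1}}$ by \eqref{eq:conj}.

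If $T\in\I$, $\epsilon>0$ and $P=P_{\{T/\epsilon\}}$, then
$\norm{X}_P\le\norm{X-T}+\epsilon$. So the limit is at most $\norm{X+\I}$.
Conversely, suppose $\norm{X}_P<c$ for some $P=P_\T$. Apply
Lemma~\ref{lem:approx} with the family $P_0$ of Proposition~\ref{prp:adm}. The
resulting $Y$ is supported by an admissible family, so $Y\in\I$ and
$\norm{X+\I}<c$. This proves the formula. Since $\I$ is closed, it is the
kernel of $\Omega_\I$.
\end{proof}

\section{Cofinal Nets}\label{sec:cofinal}

We turn to the question of how far an ideal determines its net. The only
earlier result needed is Lemma~\ref{lem:three}.

\begin{thm}\label{thm:cofinal}
Let $\Omega_1$ and $\Omega_2$ be stable nets with kernels $\I_1$ and $\I_2$.
Then $\I_1\supseteq\I_2$ if and only if $\Omega_1$ is cofinal in $\Omega_2$.
\end{thm}

\begin{proof}
Cofinality gives the inclusion, since $\norm{X}_P$ decreases under refinement.
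For the converse, assume $\I_1\supseteq\I_2$ and fix $Q\in\Omega_2$. Components
and large sets will be those of $Q$. Form a countable list of pairs of
intervals $(A_n,B_n)$, with $A_n$ to the left of $B_n$, as follows.
\begin{enumerate}
\item[(a)] For each interval $(s,t)$ with rational endpoints which contains a
large segment, choose one such segment $[c,d]$. List the pair
$\bigl((s,c),(d,t)\bigr)$ infinitely often.
\item[(b)] For each large component $(a,b)$, let
$t_0=\inf\{t\in(a,b]:(a,t)\text{ is large}\}$. List a sequence of pairs inside
$(a,b)$ with $A_n$ converging to the point $a$ and $B_n$ to the point $t_0$.
Take the $B_n$ to the left of $t_0$ if $t_0>a$ and $(a,t_0)$ is large. Take
them to the right of $t_0$ otherwise, in which case $t_0<b$.
\item[(c)] List the mirror image of (b) at the right end of each large
component.
\end{enumerate}
All the projections $E_J$ have infinite rank, so we can choose orthonormal
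families $e_n\in E_{A_n}\H$ and $f_n\in E_{B_n}\H$. Put
$T=\sum e_nf_n^*\in\alg\N$.

Let $J\in Q$. The term $e_nf_n^*$ has zero compression to $J$ unless $J$ meets
both $A_n$ and $B_n$. This cannot happen for a pair of type (a), since $J$
would contain $[c,d]$. Of the pairs of type (b), only those from the component
$(a,b)$ containing $J$ matter. If $J$ met both members of infinitely many of
them, then $J=(a,t)$ with $t\ge t_0$, and with $t>t_0$ if the $B_n$ lie to the
right of $t_0$. Either way $J$ would be large. The same holds for type (c).
Thus $E_JTE_J$ has finite rank for every $J\in Q$. So $T\in\I_2\subseteq\I_1$,
and $\norm{T}_P<1$ for some $P\in\Omega_1$.

On the other hand, $|T|_J=1$ if $J$ contains $A_n\cup B_n$ for infinitely many
$n$. Hence an interval $J$ which lies in a member of $P$ has two properties:
\begin{enumerate}
\item[(i)] it contains no large segment, and in particular it lies in a
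component;
\item[(ii)] if it is large, it shares no endpoint with that component.
\end{enumerate}

Apply Lemma~\ref{lem:three} to $Q$, and use the stability of $\Omega_1$ to find
$P'\in\Omega_1$ refining $P$, $\theta_1(P)$, $\theta_2(P)$ and $\theta_3(P)$.
Suppose some $J\in P'$ is large. By (i) and (ii), $\overline J$ is a large
segment in a component. So $J\supseteq\theta_j(C)$ for some $j$ and some large
segment $C$. But then $\theta_j^{-1}(J)$ lies in a member of $P$ and contains
$C$, contrary to (i). Therefore $P'$ refines $Q$.
\end{proof}

\section{Quotient Norms}\label{sec:quot}

The formula in Theorem~\ref{thm:main} now passes to any net describing the
ideal.

\begin{thm}\label{thm:quot}
If the stable ideal $\I$ is the kernel of a stable net $\Omega$, then
$\norm{X+\I}=\lim_{P\in\Omega}\norm{X}_P$ for all $X\in\alg\N$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:cofinal}, each of $\Omega$ and $\Omega_\I$ is cofinal in
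the other. So they give the same limit, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Sums of Ideals}\label{sec:sums}

For families $P_1$ and $P_2$, let $P_1\cdot P_2$ consist of the non-empty
intersections $J_1\cap J_2$ with $J_i\in P_i$.

\begin{prp}
Let the stable ideals $\I_1$ and $\I_2$ be the kernels of stable nets
$\Omega_1$ and $\Omega_2$. Then $\I=\I_1+\I_2$ is a stable ideal, and it is the
kernel of the stable net $\{P_1\cdot P_2:P_i\in\Omega_i\}$.
\end{prp}

\begin{proof}
We show that $\I$ is closed as in \cite{OrrII}. The ideal $\I_1\cap\I_2$ is the
kernel of the stable net $\{P_1\cup P_2:P_i\in\Omega_i\}$. So
Theorem~\ref{thm:quot} gives $\norm{X+\I_1\cap\I_2}=\max_i\norm{X+\I_i}$. Hence
the natural map $\I_2/(\I_1\cap\I_2)\to\alg\N/\I_1$ is isometric. Its range is
closed, and so $\I$ is closed and therefore stable.

The families $P_1\cdot P_2$ clearly form a stable net whose kernel contains
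$\I$. Conversely, suppose $\norm{X}_{P_1\cdot P_2}<\epsilon$. By
Theorems~\ref{thm:main} and~\ref{thm:cofinal} there are finite sets
$\T_i\subseteq\I_i$ such that $P_{\T_i}$ refines $P_i$. Then
$P_{\T_1\cup\T_2}$ belongs to $\Omega_\I$ and refines $P_1\cdot P_2$, so
$\norm{X+\I}<\epsilon$ by Theorem~\ref{thm:main}. Thus the kernel is $\I$.
\end{proof}

\end{document}
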